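\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\git}{/\!/}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

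\title{The Deligne--Simpson problem with a regular class in reductive algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Deligne--Simpson problem in an arbitrary complex connected reductive group $G$ when one of the conjugacy classes is regular and the eigenvalues are generic: an irreducible solution exists if and only if one explicit inequality holds for each maximal Levi subgroup. This extends to all types a theorem of Simpson for ${\rm SL}_n(\CC)$. For $G$ semisimple we prove that the same inequalities characterise the dense products of conjugacy classes, and that a dense product meets every fibre of the Steinberg map. For arbitrary eigenvalues we give a sufficient condition for the existence of an irreducible solution, and we show that it is not necessary in ${\rm Sp}_4(\CC)$.
\end{abstract}

\section{Introduction}

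Given conjugacy classes $C_0,\dots,C_m$ in a complex connected reductive group $G$, the Deligne--Simpson problem asks whether the equation
\[
x_0x_1\cdots x_m=1,\qquad x_j\in C_j,
\]
has an irreducible solution, i.e., one contained in no proper parabolic subgroup. Such solutions are the monodromies of irreducible $G$-local systems on a sphere with $m+1$ punctures.

In type $A$ the problem has a long history, see \cite{Ko}. The first general answer is due to Simpson \cite{Si}. He assumed that the eigenvalues are generic and that one class has distinct eigenvalues, and he showed that solvability is then governed by two inequalities. Kostov removed the second assumption. For arbitrary eigenvalues an answer in terms of the roots of a star-shaped quiver was conjectured in \cite{CB}. Its sufficiency was proved in \cite{CBS} and its necessity in \cite{CBH,Shu}. These later solutions depend on middle convolution and on representations of quivers, which are tools for ${\rm GL}_n(\CC)$.

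For general groups the available results concern special classes or neighbouring questions. Products of two regular classes can be handled by the Gauss decomposition with prescribed semisimple part \cite{CEG}. Solutions in regular semisimple classes are studied in \cite{GM,KNWG}. Su \cite{Su} has recently shown that, for simply connected $G$ and $m\geq2$, the equation can be solved in the closures of the classes when all of them are regular; for general classes in genus zero his results are conditional on the existence of a solution. A version of the problem with an irregular singularity is treated in \cite{JY}. Conditions for a product of classes to be dense, or for a sum of adjoint orbits of a compact group to have interior points, are given in \cite{Go,Wr}, and generation by elements of prescribed classes, with no condition on their product, is the subject of \cite{BGG}. We know of no previous criterion covering Simpson's setting for an arbitrary group.

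Such a criterion is the main result of this paper. For a conjugacy class $C$ and a Levi subgroup $L$ let $c_L(C)=\dim C-\dim(\overline C\cap L)$. Assume that $C_0$ is regular and that the eigenvalues are generic in the sense of Definition \ref{def:data}; the other classes are arbitrary. We prove in Theorem \ref{thm:generic} that an irreducible solution exists if and only if
\begin{equation}\label{eq:main}
\sum_{j=1}^m c_L(C_j)>\dim G-\dim L\qquad\text{for every maximal Levi subgroup }L.
\end{equation}
For semisimple classes \eqref{eq:main} is the root-theoretic condition introduced by Wright \cite{Wr}. We also prove that, for $G$ semisimple, \eqref{eq:main} holds if and only if $C_1\cdots C_m$ is dense, and that this product then meets every fibre of the Steinberg map (Theorem \ref{thm:products}). In particular a dense product of classes contains all regular semisimple elements.

Our method comes from the local study of Jordan classes by Ambrosio, Carnovale and Esposito \cite{ACE}. They use an \'etale slice to pass from $G$ to the centraliser of a semisimple element, and the exponential map to pass from there to a Lie algebra, so that a question on the closure of a Jordan class can be decided at its most degenerate points. We let each $C_j$ move in the closure of its Jordan class until it acquires an element of finite order of a fixed maximal torus. Around the resulting tuple the equation can be solved for all nearby eigenvalues (Corollary \ref{cor:open}). The slice and the exponential map attach to such a solution small logarithms in the Lie algebras of the centralisers. In a Lie algebra one would now reach arbitrary eigenvalues by a homothety. We show in Proposition \ref{prop:rescale} that this can also be done in the group, by rescaling a logarithmic connection on a finite cover of the sphere. The local step is a group analogue of the equidimensionality of invariant moment maps \cite{Kn,Lo}. The application of Weil's theorem on connections to the Deligne--Simpson problem goes back to \cite{CB}, and our use of ramified covers is close to the parahoric connections of \cite{Bo}.

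For arbitrary eigenvalues \eqref{eq:main} remains necessary, and it is sufficient unless a certain related inequality is an equality (Theorem \ref{thm:special}). We do not decide these boundary cases: Remark \ref{rk:sp4} shows that they behave differently from type $A$. Nor do we treat the case in which no class is regular.

\section{Notation and preliminary results}\label{sec:notation}

In this section $G$ is a complex connected reductive group. We fix a Borel subgroup $B=TU$, where $T$ is a maximal torus of dimension $r$, with root system $\Phi$ and Weyl group $W$. Lie algebras are denoted by gothic letters, and $\fg$ carries a non-degenerate invariant symmetric form. We write $g\cdot x=gxg^{-1}$, also when $x$ is a tuple, and $\exp\xi=e^{2\pi i\xi}$. A Levi subgroup is a Levi factor of a parabolic subgroup of $G$, and it is called maximal if it is maximal among the proper ones.

Let $\chi\colon G\to G\git G\simeq T/W$ be the Steinberg map. A class is regular if it has dimension $\dim G-r$. Each fibre of $\chi$ is a finite union of classes and is the closure of a regular class. The fibre through a regular semisimple element is a single class \cite{St}.

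Let $L$ be a Levi subgroup. A tuple is $L$-\emph{irreducible} if its entries lie in $L$ but in no common proper parabolic subgroup of $L$. This is an open condition on tuples in $L$. For $L=G$ we simply say irreducible. We need the following facts, see \cite{Ri}. The $G$-orbit of a tuple $x$ is closed if and only if $x$ is $L$-irreducible for some $L$. In this case $C_L(x)^\circ=Z(L)^\circ$, so $Z(L)^\circ$ is a maximal torus of $C_G(x)$. It follows that $G$-conjugate $L$-irreducible tuples are conjugate under $N_G(L)$, which contains $L$ with finite index.

For $x\in G^m$, with $m\geq1$, we put
\[
\mu(x)=x_1\cdots x_m,\qquad x_0=\mu(x)^{-1},\qquad \psi(x)=\chi(x_0).
\]
Tangent spaces to $G$ are identified with $\fg$ by right translation.

\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item The differential at $x$ of the restriction of $\mu$ to a product of conjugacy classes has image $\mathfrak c_\fg(x)^\perp$, where $\mathfrak c_\fg(x)$ is the Lie algebra of $C_G(x)$.
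\item Let $D_0,\dots,D_m$ be conjugacy classes of $L$. The $L$-irreducible tuples in $\prod_jD_j$ with product $1$, if there are any, form modulo $L$ a variety of pure dimension $\sum_j\dim D_j-2\dim[L,L]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image is $\sum_j\Ad(x_1\cdots x_{j-1})(1-\Ad x_j)\fg$. A vector $\xi$ is orthogonal to it if and only if $x_j$ fixes $\Ad(x_1\cdots x_{j-1})^{-1}\xi$ for every $j$, i.e., if and only if every $x_j$ fixes $\xi$. In the second statement the product map takes values in a coset of $[L,L]$. By the first statement for $L$, its differential at an $L$-irreducible tuple has image $[\fl,\fl]$. So these solutions form a smooth variety of codimension $\dim[L,L]$, and their $L$-orbits are closed of dimension $\dim [L,L]$.
\end{proof}

For a class $C$ of $G$, the intersection $\overline C\cap L$ is a non-empty finite union of $L$-classes. If $P=LU_P$ is parabolic, then the projection $P\to L$ maps $C\cap P$ into $\overline C\cap L$, because it is a limit of conjugations.

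\begin{lemma}\label{lem:count}
If $C_1,\dots,C_m$ satisfy \eqref{eq:main}, then $C_1\times\cdots\times C_m$ contains an irreducible tuple.
\end{lemma}
\begin{proof}
Let $P=LU_P$ be a maximal parabolic subgroup. By \cite[Proposition 1.2]{Lu}, for an $L$-class $D$ and $l\in D$ we have $\dim(C\cap lU_P)\leq\frac12(\dim C-\dim D)$. Hence $\dim(C\cap P)\leq\dim C-\frac12c_L(C)$. The tuples lying in a conjugate of $P$ therefore have codimension at least
\[
\tfrac12\textstyle\sum_jc_L(C_j)-\dim G/P=\tfrac12\bigl(\sum_jc_L(C_j)-\dim G+\dim L\bigr)>0 .
\]
Up to conjugacy there are finitely many $P$.
\end{proof}

\begin{definition}\label{def:data}
A \emph{Levi datum} for $C_1,\dots,C_m$ is a pair $(L,D)$, where $L$ is a Levi subgroup and $D=D_1\times\cdots\times D_m$ is a product of $L$-classes $D_j\subset\overline{C_j}$. Its \emph{excess} is
\[
e(L,D)=\sum_{j=1}^m(\dim C_j-\dim D_j)-(\dim G-\dim L)-2\dim Z(L)/Z(G).
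\]
Let $C_0$ be a further class, with $C_0C_1\cdots C_m\subset[G,G]$. The datum is \emph{compatible} with $C_0$ if $D_0D_1\cdots D_m\subset[L,L]$ for some $L$-class $D_0\subset\overline{C_0}$. The \emph{eigenvalues are generic} if no datum with $L\neq G$ is compatible with $C_0$.
\end{definition}

If $s_j\in T$ is the semisimple part of an element of $C_j$, genericity means that $w_0(s_0)\cdots w_m(s_m)\notin[L,L]$ for all $w_j\in W$ and all proper Levi subgroups $L\supset T$. This is the condition used in \cite{Su}. For ${\rm GL}_n(\CC)$ it is the usual one: choosing $k$ eigenvalues from each class, with $0<k<n$, never gives product $1$.

\section{Jordan classes as families of conjugacy classes}\label{sec:Jordan}

In this section and in the next two $G$ is semisimple and simply connected. Thus centralisers of semisimple elements are connected and $T/W$ is an affine space. Let $C=G\cdot su$, where $su$ is a Jordan decomposition with $s\in T$, and put
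\[
M=C_G(s),\qquad \cO=M\cdot u,\qquad Z=Z(M)^\circ s .
\]
Then $\overline C=G\cdot(s\overline\cO)$. The Jordan class of $su$ is the union of the classes $G\cdot zu$ for $z\in Z$ with $C_G(z)=M$; such $z$ form a dense open subset of $Z$. We need the description of its closure recalled in \cite[\S3]{ACE} in the form of a family over $Z$.

\begin{lemma}\label{lem:family}
There is an irreducible closed $G$-stable subvariety $\cC\subset Z\times G$, of dimension $\dim Z+\dim C$, whose fibres $\cC_z$ have the following properties.
\begin{enumerate}
\item $\cC_z$ contains $z\overline\cO$ and is a finite union of classes of dimension at most $\dim C$.
\item If $C_G(z)=M$, then $\cC_z=G\cdot(z\overline\cO)$. In particular $\cC_s=\overline C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=C_G(Z(M)^\circ)\supset M$ and let $P=LU_P$ be parabolic. For $z\in Z$ the element $zs^{-1}$ is central in $L$. We set
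\[
\cC_z=G\cdot\bigl(zs^{-1}\,\overline{L\cdot su}\;U_P\bigr).
\]
Since $G/P$ is complete, these sets are the fibres of an irreducible closed subvariety $\cC$. Each $\cC_z$ is irreducible, contains $z\overline\cO$ and lies in a fibre of $\chi$. Its dimension is at most $2\dim U_P+\dim L\cdot su$, and this equals $\dim C$ because $C_G(su)\subset L$. If $C_G(z)=M$, then $G\cdot zu$ has dimension $\dim C$, so it is dense in $\cC_z$. This gives 2 and the dimension of $\cC$.
\end{proof}

Let $t\in T$ and $K=C_G(t)$. The map
\[
(\Ad t-1)\fg\times\fk\longrightarrow G,\qquad(\eta,y)\mapsto\exp(\eta)\cdot(t\exp y),
\]
has bijective differential at $0$. So every $x$ in an analytic neighbourhood of $t$ can be written as
\begin{equation}\label{eq:log}
x=g(x)\cdot\bigl(t\exp y(x)\bigr),\qquad g(x)\in G,\quad y(x)\in\fk,
\end{equation}
with $g$ and $y$ holomorphic, $g(t)=1$ and $y(t)=0$. This is the analytic form of the slice and of the exponential chart of \cite[Proposition 4.1, Lemma 5.1]{ACE}. We call $y(x)$ the logarithm of $x$ at $t$. The next lemma says that, in this chart, the family $\cC$ is stable under homotheties.

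\begin{lemma}\label{lem:log}
Let $t\in T$, $h\in\ft$ and $z(\ep)=t\exp(\ep h)$. The following statements hold for all $x$ close enough to $t$, all sufficiently small $\ep\neq0$ and all $\sigma\in\CC$.
\begin{enumerate}
\item If $\chi(x)=\chi(z(\ep))$, then $\chi(t\exp(\sigma y(x)))=\chi(z(\sigma\ep))$.
\item Assume $t\in Z$, $h\in{\rm Lie}\,Z(M)$ and $z(1)=s$. If $x\in\cC_{z(\ep)}$, then $t\exp(\sigma y(x))\in\cC_{z(\sigma\ep)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a $W$-stable ball $\fv\subset\ft$ around $0$ on which $\exp$ is injective and such that $w(t\exp\fv)$ does not meet $t\exp\fv$ when $w(t)\neq t$. For $x$ close to $t$ we can conjugate $y=y(x)$ by $K$ so that its semisimple part $y_s$ lies in $\fv$. We also assume $\ep h\in\fv$. If $\chi(x)=\chi(z(\ep))$, then $t\exp y_s=w(z(\ep))$ for some $w\in W$. Hence $w(t)=t$ and $y_s=\ep w(h)$. The representatives of $w$ lie in $K$, so after a further conjugation we have $y=\ep h+y_n$, with $y_n\in\fk$ nilpotent and commuting with $h$. Then $t\exp(\sigma y)=z(\sigma\ep)\exp(\sigma y_n)$ is a Jordan decomposition, and 1 follows.

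In the situation of 2, a root $\alpha$ which is not a root of $M$ satisfies $\alpha(t)\neq1$ or $\alpha(h)\neq0$. So $C_G(z(\ep))=M$ for small $\ep\neq0$, and Lemma \ref{lem:family} gives $x\in G\cdot(z(\ep)\overline\cO)$. With $y$ conjugated as above, this forces $\exp y_n\in\overline\cO$. Closures of nilpotent orbits are cones, hence $\exp(\sigma y_n)\in\overline\cO$. Thus $t\exp(\sigma y)\in z(\sigma\ep)\overline\cO\subset\cC_{z(\sigma\ep)}$.
\end{proof}

The numbers in \eqref{eq:main} can be computed inside $M$. We write $\Phi_H$ for the root system of a reductive subgroup $H\supset T$.

\begin{proposition}\label{prop:cL}
For a Levi subgroup $L\supset T$ we have
\[
c_L(C)=\min_{w\in W}\Bigl(\bigl|\Phi\setminus(\Phi_M\cup w\Phi_L)\bigr|+\dim\cO-\dim(\overline\cO\cap w\cdot L)\Bigr).
\]
In particular $c_L$ is constant along Jordan classes.
\end{proposition}
\begin{proof}
Up to $G$-conjugacy, the $L$-classes in $\overline C$ are the classes $L'\cdot sv$, with $v\in\overline\cO$ and $L'$ a conjugate of $L$ containing $s$ and $v$. A maximal torus of $L'$ containing $s$ lies in $M$. After conjugation by $M$ we may thus assume $T\subset L'$, that is, $L'=w\cdot L$. Now
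\[
\dim L'\cdot sv=|w\Phi_L\setminus\Phi_M|+\dim(L'\cap M)\cdot v,\qquad
\dim C=|\Phi\setminus\Phi_M|+\dim\cO . \qedhere
\]
\end{proof}

\section{The problem around a closed orbit}\label{sec:local}

We fix classes $C_j=G\cdot s_ju_j$ for $1\leq j\leq m$, with $M_j$, $Z_j$ and $\cC_j$ as in Section \ref{sec:Jordan}, and we put
\[
Y=\prod_jC_j,\qquad \mathbf Z=\prod_jZ_j,\qquad \cY=\prod_j\cC_j\subset\mathbf Z\times G^m,\qquad d=\dim Y-\dim G-r .
\]
Throughout this section we assume that $Y$ \emph{contains an irreducible tuple}. The fibre of $\cY$ over $(s_1,\dots,s_m)$ is $\overline Y$. Irreducible tuples are dense in $\overline Y$ and in $\cY$, and they have closed orbits and finite stabilisers. Hence
\[
\dim\overline Y\git G=d+r,\qquad\dim\cY\git G=d+r+\dim\mathbf Z .
\]
We study the map
\[
f\colon\cY\to\mathbf Z\times T/W,\qquad f(z,x)=(z,\psi(x)),
\]
and the induced map $\bar f$ on $\cY\git G$. To do so we add a Borel subgroup containing $\mu(x)$, and we give it a generic weight.

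Choose a regular dominant weight which is non-trivial on $Z(L)^\circ$ for each of the finitely many proper Levi subgroups $L\supset T$. Let $\cL$ be the corresponding ample line bundle on the variety $G/B$ of Borel subgroups. Semistability of points of $G^m\times G/B$, and of $\cY\times G/B$, refers to the pull-back of $\cL$. For $\theta\in T$ and a $G$-stable subvariety $Y'\subset G^m$ we set
\[
Y'_\theta=\{x\in Y'~|~\mu(x)\in\theta U\text{ and }(x,B)\text{ is semistable}\}.
\]

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item Semistable points have finite stabilisers.
\item If $x$ is irreducible, then $(x,B')$ is semistable for every $B'\in G/B$.
\item If $Y'$ is a product of conjugacy classes, then $Y'_\theta$ is empty or smooth of dimension $\dim Y'-\dim B$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. It suffices to consider a point $(x,B)$ whose orbit is closed in the semistable locus. Its stabiliser is reductive and contained in $B$. So its identity component $S$ is a torus, and we may assume $S\subset T$. The entries of $x$ lie in $L=C_G(S)$, so $Z(L)^\circ$ fixes $(x,B)$ and $S=Z(L)^\circ$. Some invariant section of a power of $\cL$ does not vanish at $(x,B)$, so $S$ acts trivially on the fibre of $\cL$. By the choice of the weight, $L=G$ and $S=1$.

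2. The group $C_G(x)$ is finite, so some power of $\cL$ has a $C_G(x)$-invariant section on $G/B$ not vanishing at $B'$. This gives a $G$-invariant section on $(G\cdot x)\times G/B$. It extends to an invariant section on $G^m\times G/B$, because $G\cdot x$ is closed and $G$ is reductive.

3. At $x\in Y'_\theta$ we have $\mathfrak c_\fg(x)\cap\fb=0$ by 1. Therefore $\mathfrak c_\fg(x)^\perp+\fu=\fg$, and by Lemma \ref{lem:diff} the map $\mu|_{Y'}$ is transversal to $\theta U$ at $x$.
\end{proof}

\begin{proposition}\label{prop:equi}
Every point of $\cY\git G$ is the image of some $(z,x)\in\cY$ such that $\mu(x)\in B$ and $(x,B)$ is semistable. Every non-empty fibre of $\bar f$ has pure dimension $d$.
\end{proposition}
\begin{proof}
The quotient of the semistable locus of $\cY\times G/B$ is projective over $\cY\git G$. The semistable triples $(z,x,B')$ with $\mu(x)\in B'$ form a closed $G$-stable subset of this locus, so their image in $\cY\git G$ is closed. By Lemma \ref{lem:stable} it contains the images of all irreducible tuples, hence it is the whole of $\cY\git G$. Conjugating $B'$ to $B$ gives the first statement.

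It follows that the fibre over $(z,a)$ is covered by the images of finitely many sets $Y'_\theta$, where $\chi(\theta^{-1})=a$ and $Y'$ is a product of classes in the fibre $\cY_z$. We have $\dim Y'\leq\dim Y$ by Lemma \ref{lem:family}. The group $B$ acts on $Y'_\theta$ with finite stabilisers, so the image of $Y'_\theta$ has dimension at most
\[
\dim Y'-2\dim B\leq\dim Y-\dim G-r=d .
\]
Finally $\cY\git G$ is irreducible and $d=\dim\cY\git G-\dim(\mathbf Z\times T/W)$, so no component of a fibre has smaller dimension.
\end{proof}

\begin{corollary}\label{cor:open}
Let $p\in\cY$ have a closed orbit. Then $f$ maps every analytic neighbourhood of $p$ onto a neighbourhood of $f(p)$.
\end{corollary}
\begin{proof}
A holomorphic map from a pure-dimensional complex space to a connected manifold is open if the dimension of all its fibres is the difference of the two dimensions \cite[\S3.10]{Fi}. Thus $\bar f$ is open. It remains to see that $\cY\to\cY\git G$ is open at $p$. Let $G_c$ be a maximal compact subgroup. The Kempf--Ness set $\mathcal M\subset\cY$ meets every closed orbit, and $\mathcal M/G_c\to\cY\git G$ is a homeomorphism for the analytic topology \cite{Ne}. We may assume $p\in\mathcal M$. Then the image of an open neighbourhood $V$ of $p$ contains the image of $V\cap\mathcal M$, which is open.
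\end{proof}

\begin{proposition}\label{prop:excess}
Every Levi datum has non-negative excess.
\end{proposition}
\begin{proof}
Assume first that $D$ contains an $L$-irreducible tuple. By the facts recalled in Section \ref{sec:notation}, such tuples have an image of dimension $\dim D-\dim L+\dim Z(L)$ in $\overline Y\git G$. Their products lie in one coset of $[L,L]$, so $\psi$ maps them to a set of dimension at most $r-\dim Z(L)$. Hence some fibre of $\bar f$ has dimension at least
\[
\dim D-\dim L+2\dim Z(L)-r=d-e(L,D),
\]
and $e(L,D)\geq0$ by Proposition \ref{prop:equi}.

Otherwise, Lemma \ref{lem:count} applied to $L$ gives a maximal Levi subgroup $L'$ of $L$ and $L'$-classes $D'_j\subset\overline{D_j}$ with $\sum_j(\dim D_j-\dim D'_j)\leq\dim L-\dim L'$. Then $e(L',D')\leq e(L,D)-2$, and we conclude by induction on $\dim L$.
\end{proof}

\section{From small logarithms to arbitrary eigenvalues}\label{sec:global}

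The group $G$ is still semisimple and simply connected. Let $t=(t_1,\dots,t_m)\in T^m$ consist of elements of finite order and let $t_0=\mu(t)^{-1}$. For $x\in G^m$ close to $t$ and $0\leq j\leq m$, we write $y_j$ for the logarithm \eqref{eq:log} of $x_j$ at $t_j$. We show that all the $y_j$ can be multiplied by a common scalar without leaving the set of solutions.

We use two classical results.
\begin{itemize}
\item A holomorphic vector bundle on a compact Riemann surface has a holomorphic connection if all its direct summands have degree $0$ (Weil's theorem, see \cite{At}).
\item Let $A$ be a holomorphic $\fg$-valued function of $w$ near $0$ such that $\ad A(0)$ has no non-zero integer eigenvalue. Then there is a unique germ of holomorphic $G$-valued gauge transformation with value $1$ at $0$ which carries ${\rm d}-A(w)\,{\rm d}w/w$ to ${\rm d}-A(0)\,{\rm d}w/w$, see \cite{BV,Bo}.
\end{itemize}

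\begin{proposition}\label{prop:rescale}
For every $x\in G^m$ close enough to $t$ there is a holomorphic map $\CC\to G^m$, $\sigma\mapsto x(\sigma)$, such that, for all sufficiently small $\sigma$ and all $0\leq j\leq m$, the element $x_j(\sigma)$ is conjugate to $t_j\exp(\sigma y_j)$.
\end{proposition}
\begin{proof}
Fix distinct points $p_0,\dots,p_m\in\PP^1$, with complement $X$, and standard generators of $\pi_1(X)$ with product $1$. Each $x\in G^m$ defines a flat $G$-bundle $F_x$ on $X$ with monodromy $(x_0,\dots,x_m)$. The monodromy group $\Gamma$ of $F_t$ is finite. Let $\Sigma\to\PP^1$ be the associated connected Galois cover with group $\Gamma$. Its ramification index over $p_j$ is the order $n_j$ of $t_j$.

We first extend the pull-back of $F_x$ to $\Sigma$. For $y\in\fg$ fixed by $t_j$, let $E_j(y)$ be the trivial $G$-bundle on a disc with coordinate $w$, endowed with the connection ${\rm d}-n_jy\,{\rm d}w/w$ and with the action of $\mathbb Z/n_j$ generated by
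\[
(w,g)\mapsto(e^{2\pi i/n_j}w,\;t_j^{-1}g).
\]
This action preserves the connection. A horizontal section is $w^{n_jy}$, so the quotient of $E_j(y)$ over the punctured disc is a flat bundle with monodromy $t_j\exp y$. For $x$ close to $t$, the element $g(x_j)$ of \eqref{eq:log} identifies $F_x$ near $p_j$ with the quotient of $E_j(y_j)$. We use this identification to glue copies of $E_j(y_j)$ to the pull-back of $F_x$ at the points over $p_j$. The result is a $\Gamma$-equivariant holomorphic $G$-bundle $E_x$ on $\Sigma$ with a $\Gamma$-invariant logarithmic connection $\nabla_x$, and it depends holomorphically on $x$. The connection $\nabla_t$ has no poles and trivial monodromy, so $E_t$ is trivial as a $G$-bundle.

Next we construct a connection on $E_x$ without poles. Let $V$ be a faithful $G$-module. The associated vector bundle $E_x(V)$ has degree $0$ because $G$ is semisimple. Let $\cF$ be a line bundle on $\Sigma$ of degree ${\rm genus}(\Sigma)-1$ with no non-zero sections. Then $H^0(\Sigma,E_x(V)\otimes\cF)=0$ for $x=t$, and by semicontinuity also for $x$ close to $t$. By Riemann--Roch, every direct summand of $E_x(V)$ has degree at most $0$, hence exactly $0$. So $E_x(V)$ has a holomorphic connection. Composing its connection form with a $G$-equivariant projection $\mathfrak{gl}(V)\to\fg$ gives a holomorphic connection on $E_x$. Averaging over $\Gamma$, we obtain an invariant one, $\nabla^0$.

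Now put $\nabla^\sigma=\nabla^0+\sigma(\nabla_x-\nabla^0)$. This connection is $\Gamma$-invariant, so it descends to a flat connection on $X$. Its monodromy $(x_0(\sigma),\dots,x_m(\sigma))$ has product $1$ and is holomorphic in $\sigma\in\CC$. In the chart used at a point over $p_j$ we have
\[
\nabla^\sigma={\rm d}-A(w)\,{\rm d}w/w,\qquad A(0)=\sigma n_jy_j .
\]
For small $\sigma$ there is a unique gauge transformation with value $1$ at $0$ which carries $\nabla^\sigma$ to the connection of $E_j(\sigma y_j)$. Both connections are invariant under $\mathbb Z/n_j$, so by uniqueness the gauge transformation commutes with this action. Hence $x_j(\sigma)$ is conjugate to $t_j\exp(\sigma y_j)$.
\end{proof}

\begin{theorem}\label{thm:onto}
If $Y=C_1\times\cdots\times C_m$ contains an irreducible tuple, then $\psi\colon Y\to T/W$ is surjective.
\end{theorem}
\begin{proof}
We keep the notation of Section \ref{sec:local}. For $1\leq j\leq m$ the set $Z_j$ is a component of the diagonalisable group $Z(M_j)$, so it contains an element $t_j$ of finite order. Write $s_j=t_j\exp h_j$ with $h_j\in{\rm Lie}\,Z(M_j)$. Given $a\in T/W$, put $t_0=\mu(t)^{-1}$ and choose $h_0\in\ft$ with $\chi(t_0\exp h_0)=a$. We set
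\[
z(\ep)=\bigl(t_j\exp(\ep h_j)\bigr)_{1\leq j\leq m}\in\mathbf Z,\qquad a(\ep)=\chi(t_0\exp(\ep h_0)).
\]
The point $(z(0),t)$ lies in $\cY$ by Lemma \ref{lem:family}. Its orbit is closed because $t\in T^m$, and its image under $f$ is $(z(0),a(0))$. By Corollary \ref{cor:open} there are $\ep\neq0$ as small as we wish and $x$ as close to $t$ as we wish such that
\[
(z(\ep),x)\in\cY,\qquad\psi(x)=a(\ep).
\]
We choose them so that Lemma \ref{lem:log} applies to each $x_j$ and Proposition \ref{prop:rescale} applies to $x$. Then
\begin{equation}\label{eq:continuation}
(z(\sigma\ep),x(\sigma))\in\cY,\qquad\psi(x(\sigma))=a(\sigma\ep)
\end{equation}
for all small $\sigma$. Since $\cY$ is Zariski closed, \eqref{eq:continuation} amounts to the vanishing of finitely many entire functions of $\sigma$. Hence it holds for all $\sigma\in\CC$. Taking $\sigma=1/\ep$ gives a point of $\overline Y$ at which $\psi$ has the value $a$.

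It remains to pass from $\overline Y$ to $Y$. By the first statement of Proposition \ref{prop:equi}, the set $(\overline Y)_\theta$ is non-empty for some $\theta\in T$ with $\chi(\theta^{-1})=a$. It is open in $\overline Y\cap\mu^{-1}(\theta U)$, and $\theta U$ is smooth of codimension $\dim B$ in $G$. So its dimension is at least $\dim Y-\dim B$. The boundary $\overline Y\setminus Y$ is a finite union of products of classes of dimension less than $\dim Y$. By Lemma \ref{lem:stable}, part 3, it cannot contain $(\overline Y)_\theta$. Thus $Y_\theta\neq\emptyset$.
\end{proof}

\section{Applications}

We now drop the assumption that $G$ is simply connected and apply the results of Sections \ref{sec:local} and \ref{sec:global}. We lift classes along the central isogeny $\pi\colon Z(G)^\circ\times G_{sc}\to G$, where $G_{sc}$ is the simply connected cover of $[G,G]$. Passing to the components in $G_{sc}$ of lifts of the classes does not change the numbers $c_L$, the excesses of the Levi data, or the existence of an irreducible tuple in $C_1\times\cdots\times C_m$.

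\subsection{Products of conjugacy classes}

\begin{theorem}\label{thm:products}
Let $C_1,\dots,C_m$ be conjugacy classes in a semisimple group $G$. The following statements are equivalent:
\begin{enumerate}
\item The inequalities \eqref{eq:main} hold.
\item $C_1\times\cdots\times C_m$ contains an irreducible tuple.
\item Every Levi datum has non-negative excess.
\item $C_1\cdots C_m$ meets every fibre of $\chi$.
\item $C_1\cdots C_m$ contains every regular semisimple element.
\item $C_1\cdots C_m$ is dense in $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:count} gives 1 $\Rightarrow$ 2. Proposition \ref{prop:excess} and Theorem \ref{thm:onto}, applied to lifts of the classes to $G_{sc}$, give 2 $\Rightarrow$ 3 and 2 $\Rightarrow$ 4. If 3 holds and $L$ is maximal, we choose the $D_j$ of largest dimension and obtain $\sum_jc_L(C_j)\geq\dim G-\dim L+2$, so 3 $\Rightarrow$ 1. The implications 4 $\Rightarrow$ 5 $\Rightarrow$ 6 follow from the description of the fibres of $\chi$.

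Finally, assume that 2 fails. Projecting a tuple from a proper parabolic subgroup to its Levi factor, we see that $\chi(C_1\cdots C_m)$ lies in the union of the sets $\chi(D_1\cdots D_m)$, for the finitely many conjugacy classes of Levi data with $L\neq G$. Each $D_1\cdots D_m$ lies in a coset of $[L,L]$, so this union has dimension less than $r$. Hence 6 $\Rightarrow$ 2.
\end{proof}

\begin{remark}
Let $G$ be of type $E_8$ and let $C$ be the class of root elements, of dimension $58$. We have $c_L(C)=60-2h_L$, where $h_L$ is the largest Coxeter number of a simple factor of $L$. For $L$ of type $E_7$, $D_7$ and $E_6+A_1$ the pairs $(c_L(C),\dim G-\dim L)$ are $(24,114)$, $(36,156)$ and $(36,166)$. For the other maximal Levi subgroups $c_L(C)\geq44$ and $\dim G-\dim L\leq212$. Thus $m$ copies of $C$ satisfy \eqref{eq:main} exactly when $m\geq5$, and every regular semisimple element of $G$ is a product of five root elements.
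\end{remark}

\subsection{The Deligne--Simpson problem}

In this subsection $G$ is connected and reductive, and $C_0,\dots,C_m$ are conjugacy classes with $C_0\cdots C_m\subset[G,G]$, a condition which is clearly necessary for the existence of a solution.

\begin{theorem}\label{thm:special}
Assume that $C_0$ is regular.
\begin{enumerate}
\item If there is an irreducible solution, then \eqref{eq:main} holds.
\item If \eqref{eq:main} holds, then all Levi data have non-negative excess. If moreover the excess is positive for every datum with $L\neq G$ which is compatible with $C_0$, then there is an irreducible solution.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement and the first assertion in 2 follow from Theorem \ref{thm:products} for $G_{sc}$. For the last assertion, lift $C_j$ to a class $\{z_j\}\times C'_j$ of $Z(G)^\circ\times G_{sc}$. Multiplying the lift of $C_0$ by an element of $\ker\pi$, we may assume $z_0\cdots z_m=1$. Then an irreducible solution for the $C'_j$ gives one for the $C_j$, and a datum compatible with $C'_0$ gives a datum compatible with $C_0$ of the same excess. So we may assume $G=G_{sc}$.

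By Lemma \ref{lem:count} the results of Section \ref{sec:local} apply. Let $a=\chi(C_0)$ and let $N$ be the fibre over $a$ of the map $\overline Y\git G\to T/W$ induced by $\psi$. It is non-empty by Theorem \ref{thm:onto}, and it has pure dimension $d$ by Proposition \ref{prop:equi}.

A point of $N$ is represented by a tuple $x\in\overline Y$ which is $L$-irreducible for some Levi subgroup $L$, and $x_0\in\chi^{-1}(a)=\overline{C_0}$. Let $D_j=L\cdot x_j$ for $0\leq j\leq m$. The set $D_0\cdots D_m$ lies in one coset of $[L,L]$ and contains $1$, so $(L,D)$ is compatible with $C_0$. By Lemma \ref{lem:diff}, the points of $N$ arising from given $L,D_0,\dots,D_m$ form a set of dimension at most
\begin{equation}\label{eq:strata}
\sum_{j=0}^m\dim D_j-2\dim[L,L]=d-e(L,D)-(\dim L-r-\dim D_0).
\end{equation}
Both subtracted terms are non-negative. If $L\neq G$, the first is positive by assumption. If $L=G$, both vanish only when $D_j=C_j$ for all $j$. Up to conjugacy there are finitely many choices of $L,D_0,\dots,D_m$. Hence a dense subset of $N$ is represented by irreducible solutions with $x_j\in C_j$ for all $j$.
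\end{proof}

For generic eigenvalues there are no compatible data with $L\neq G$, and we obtain the result announced in the introduction.

\begin{theorem}\label{thm:generic}
Assume that $C_0$ is regular and that the eigenvalues are generic. Then the equation $x_0x_1\cdots x_m=1$ has an irreducible solution with $x_j\in C_j$ if and only if
\[
\sum_{j=1}^m\bigl(\dim C_j-\dim(\overline{C_j}\cap L)\bigr)>\dim G-\dim L
\]
for every maximal Levi subgroup $L$ of $G$.\hfill$\square$
\end{theorem}

By Proposition \ref{prop:cL}, the answer depends only on the Jordan classes containing $C_1,\dots,C_m$. When the inequalities for all proper Levi subgroups are strict, no hypothesis on the eigenvalues is needed.

\begin{corollary}
Let $G$ be semisimple and assume that
\[
\sum_{j=1}^mc_L(C_j)>\dim G-\dim L+2\dim Z(L)
\]
for every proper Levi subgroup $L$. Then every regular element of $G$ is the product of an irreducible tuple in $C_1\times\cdots\times C_m$.
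\end{corollary}
\begin{proof}
The assumption implies \eqref{eq:main} and says that all data with $L\neq G$ have positive excess. Apply Theorem \ref{thm:special} to the class of the inverse of the given element.
\end{proof}

\begin{remark}
For $G={\rm SL}_n(\CC)$ the two inequalities in \cite{Si} are
\[
\sum_{j=0}^m\dim C_j\geq2n^2-2,\qquad\sum_{j=1}^m\min_{\lambda\in\CC}{\rm rank}(x_j-\lambda)\geq n ,
\]
where $x_j\in C_j$. They express the non-negativity of the excess for $L=T$ and for $L\simeq{\rm GL}_{n-1}(\CC)$.
\end{remark}

\subsection{Special eigenvalues in ${\rm Sp}_4(\CC)$}

Let us call a solution \emph{reducible} if it is not irreducible. For ${\rm GL}_n(\CC)$, a rigid irreducible solution excludes the existence of a reducible one in the same classes \cite{Ka}. This fails in other types, and as a consequence the condition in Theorem \ref{thm:special}, part 2, is not necessary.

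\begin{remark}\label{rk:sp4}
Let $G={\rm Sp}_4(\CC)$ and $m=2$. Let $C_j$ be the semisimple class with eigenvalues $1,1,\lambda_j,\lambda_j^{-1}$, where $\lambda_j^2\neq1$. Here $d=0$. Take a space with basis $e_1,f_1,e_2,f_2$ and a skew form with $\langle e_j,f_j\rangle=1$, and put
\[
p=\langle e_1,e_2\rangle\langle f_1,f_2\rangle,\qquad q=\langle e_1,f_2\rangle\langle f_1,e_2\rangle .
\]
The Pfaffian of the form is $\delta=1-p+q$, and we assume $\delta\neq0$. With $a_j=\lambda_j-1$ and $a'_j=\lambda_j^{-1}-1$, the maps
\[
x_j(v)=v+a_j\langle v,f_j\rangle e_j-a'_j\langle v,e_j\rangle f_j
\]
lie in $C_j$. If $\langle e_1,e_2\rangle=0$, they preserve the isotropic plane spanned by $e_1$ and $e_2$. If $pq\neq0$, the pair is irreducible: a non-zero invariant subspace contains one of the four basis vectors, and then all of them. A direct computation gives
\begin{align*}
\tr(x_1x_2)&=4+a_1+a'_1+a_2+a'_2+(a_1a'_2+a'_1a_2)p-(a_1a_2+a'_1a'_2)q,\\
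\det(x_1x_2-1)&=a_1a'_1a_2a'_2\,\delta^2,
\end{align*}
and these two numbers determine $\psi(x)$. Since $\lambda_j^2\neq1$, the trace and $\delta$ are affine coordinates on the $(p,q)$-plane. The involution which fixes the trace and changes the sign of $\delta$ preserves $\psi$.

Choose the $\lambda_j$ with $a_1a_2+a'_1a'_2\neq0$. Then the involution maps the line $p=0$ to a line through $(0,-1)$ different from $p=0$, from $q=0$ and from $\delta=0$. So there are a reducible pair and an irreducible pair with the same value $a$ of $\psi$. Let $C_0$ be the regular class in $\chi^{-1}(a)$. The expression \eqref{eq:strata} is non-negative for every tuple with closed orbit over $a$, and $d=0$, so both its subtracted terms vanish. Applied to the irreducible pair, this shows that it is a solution with $x_0\in C_0$. Applied to the closed orbit in the closure of the orbit of the reducible pair, it gives a compatible datum with $L\neq G$ and excess $0$.
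\end{remark}

\end{document}
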